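# Rokhlin dimension and tensorial absorption without commuting towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact group action with finite Rokhlin dimension on a separable $\mathcal Z$-stable C\*-algebra is equivariantly $\mathcal Z$-stable and has Rokhlin dimension at most one. No commuting towers, simplicity or nuclearity are assumed. For finite groups, the first conclusion holds for every action. We also characterise finite Rokhlin dimension by model actions, and determine for which compact Lie groups and which known strongly self-absorbing algebras commuting towers can be dropped.

## 1. Introduction

Throughout, $\alpha$ is a continuous action of a second countable compact group $G$ on a nonzero separable C\*-algebra $A$. We say that $\alpha$ *absorbs* $\delta$ if $\alpha\otimes\delta$ is conjugate to $\alpha$.

### Known results

Let $D$ be strongly self-absorbing. Gardella and Lupini [GL] proved that if $A$ is $D$-stable and $\alpha$ has finite Rokhlin dimension *with commuting towers*, then $\alpha$ absorbs every strongly self-absorbing action on $D$. They deduced that $A\rtimes G$ is $D$-stable and, when $G$ is finite, that $\dim_{\rm Rok}(\alpha)\le1$. Szabó [S2] extended the absorption theorem to many locally compact groups, still with commuting towers.

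That hypothesis is restrictive: no action of a nontrivial finite group on $\mathcal Z$ or $\mathcal O_\infty$ satisfies it [HP1]. An example of Izumi [I] shows that it cannot be dropped for $D=\mathcal O_2$. Whether it is needed for $D=\mathcal Z$ was left open in [G1, before Theorem 4.4].

Without commuting towers, the best results I know assume that $A$ is simple and nuclear. Gardella, Hirshberg and Vaccaro [GHV] obtained $\dim_{\rm Rok}\le2$ for strongly outer actions, under assumptions on traces. Recent preprints of OpenAI and Gardella (see [G2]) give equivariant $\mathcal Z$-stability for amenable actions of discrete groups on simple, unital, nuclear, $\mathcal Z$-stable algebras.

### New results

**Theorem A.** *Suppose $A$ is $\mathcal Z$-stable.*

1. *If $\dim_{\rm Rok}(\alpha)<\infty$, or if $G$ is finite and $\alpha$ is arbitrary, then $\alpha$ absorbs $\mathrm{id}_{\mathcal Z}$. In particular, $A^G$ and $A\rtimes G$ are $\mathcal Z$-stable.*
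2. *$\dim_{\rm Rok}(\alpha)\in\{0,1,\infty\}$.*

Infinite compact groups need some hypothesis in (1), since the gauge action on an irrational rotation algebra has fixed point algebra $\mathbb C$. The analogue of (2) for the dimension with commuting towers is false [HP2].

The proof of (2) also applies to equivariantly $\mathcal Z$-stable actions of countable residually finite groups, so the bound 2 of [GHV] improves to 1. In particular, a strongly outer action of a nontrivial finite group on $\mathcal Z$ has Rokhlin dimension exactly 1, as $\mathcal Z$ has no nontrivial projections.

**Theorem B.** *Let $G$ be nontrivial.*

1. *Suppose $G$ is finite. Then $A$ is $\mathcal Z$-stable and $\dim_{\rm Rok}(\alpha)<\infty$ if and only if $\alpha$ absorbs the Bernoulli shift on $\mathcal Z^{\otimes G}$.*
2. *$A$ is $\mathcal O_\infty$-stable and $\dim_{\rm Rok}(\alpha)<\infty$ if and only if $\alpha$ is isometrically shift-absorbing in the sense of [GS]. In that case $\alpha$ absorbs every strongly self-absorbing action $\delta$ on $\mathcal O_\infty$ for which $\mathbb C\to(\mathcal O_\infty,\delta)$ is a $KK^G$-equivalence.*

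By (2) and [GS], compact group actions of finite Rokhlin dimension on unital Kirchberg algebras are classified up to conjugacy by unit-preserving $KK^G$-equivalence.

**Theorem C.** *Let $G$ be a nontrivial compact Lie group, possibly finite. Let $D$ be $\mathcal Z$, $\mathcal O_\infty$, $\mathcal O_2$, a UHF algebra $U$ of infinite type, or $U\otimes\mathcal O_\infty$. The following are equivalent.*

1. *Every $G$-action of finite Rokhlin dimension on a separable $D$-stable algebra absorbs $\mathrm{id}_D$.*
2. *Every such action has a $D$-stable crossed product.*
3. *Either $D\in\{\mathcal Z,\mathcal O_\infty\}$, or $G$ is a finite $p$-group and $D\in\{M_{p^\infty},M_{p^\infty}\otimes\mathcal O_\infty\}$.*

One ingredient, Theorem 3.1(a), is a form of the character criterion asked for by Kirchberg and Rørdam [KR]. It was proved in a 2026 preprint of OpenAI [O]; see the account in [BG]. I claim no priority for it or for the lemmas leading to it. I include a proof, because most of those lemmas are needed for the new part, Theorem 3.1(b). Nothing below depends on [O].

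## 2. Preliminaries

Put $A_\infty=\ell^\infty(A)/c_0(A)$. Let $F$ be the unital algebra of elements of $(A_\infty\cap A')/\mathrm{Ann}(A)$ with continuous orbit, and put $E=F^G$.

Order zero maps are completely positive and contractive (c.p.c.). We use their structure theorem and functional calculus [WZ]. A c.p.c. map on a unital algebra has order zero exactly when $\varphi(x)\varphi(y)=\varphi(1)\varphi(xy)$ for all $x,y$.

A *tower* for a separable unital $G$-algebra $C$ is an equivariant order zero map $\varphi:C\to F$. It is *full* if $\varphi(1)$ is full in $E$. Algebras with no specified action carry the trivial one. By definition, $\dim_{\rm Rok}(\alpha)\le d$ if $C(G)$, with left translation, has $d+1$ towers with unital sum.

**Copies.** Let $B,S\subset F$ be separable. Passing to a sufficiently sparse subsequence gives a unital equivariant endomorphism of $F$ that carries $B$ into $S'$. We call the image a *copy* of $B$. In particular, if $B$ is a unital invariant subalgebra, its finite and infinite maximal tensor powers map unitally and equivariantly to $F$.

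**Diagonal arguments.** We use the usual diagonal argument, which turns approximate solutions of countably many norm relations in $F$ into exact ones. It preserves equivariance, because lifts of equivariant maps on finite-dimensional invariant subspaces can be averaged over $G$.

**Cuntz comparison.** Cuntz classes $[x]$ and the relation $\precsim$ refer to $E$ unless stated otherwise. Call $c\ge0$ *$L$-full* if $[1]\le L[c]$, that is, if $1=\sum_{i=1}^Ly_i^*cy_i$ for some $y_i$. Whenever we copy elements, we also copy the countably many witnesses of their Cuntz inequalities. If $x\ge0$ commutes with elements $c_l\ge 0$ and with the witnesses of $[1]\le\sum_l[c_l]$, then
$$[x]\le\sum_l[xc_l].\tag{2.1}$$

We use four standard theorems.

* **(M)** For compact $G$, $\alpha$ absorbs a strongly self-absorbing action $(D,\delta)$ if and only if there is a unital equivariant \*-homomorphism $D\to F$ [S1].
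* **(RW)** If $B$ is unital, $\Phi:M_2\to B$ has order zero, and $1-\Phi(1)\precsim(\Phi(e_{11})-\frac12)_+$, then the dimension drop algebra $Z_{2,3}$ maps unitally to $B$ [RW, Proposition 5.1].
* **(DT)** $\mathcal Z$ embeds unitally in $Z_{2,3}^{\otimes\infty}$ [DT].
* **(R)** In a $\mathcal Z$-stable algebra, $(n+1)[x]\le n[y]$ implies $x\precsim y$ [R].

## 3. Two towers suffice

In this section $G$ may also be countable and discrete. We assume that **$E$ has no characters**.

**Theorem 3.1.**

*(a) $\mathcal Z$ embeds unitally in $E$.*

*(b) If $C$ has a full tower, or finitely many towers with unital sum, then it has two towers with unital sum.*

The use of full orthogonal elements follows Robert and Tikuisis [RT]. The iteration in Lemma 3.5 is modelled on Winter [W]. The final splitting $1=t+(1-t)$ is the two-colouring idea of [BBSTWW].

### Full orthogonal elements

**Lemma 3.2.** *Given $m\ge2$ and $0<r<1$, there are $n$ and $T\in(\mathbb R^m)^{\otimes n}$ with the following property. For any unit vectors $u_i^0,u_i^1\in\mathbb R^m$ with $|\langle u_i^0,u_i^1\rangle|\le r$ for $1\le i\le n$, the numbers $\langle T,u_1^{\epsilon_1}\otimes\dots\otimes u_n^{\epsilon_n}\rangle$ take both signs as $\epsilon$ ranges over $\{0,1\}^n$.*

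*Proof.* Let $n=\ell^2$ and $N=2^\ell$, with $\ell$ large. Let $T$ have independent standard Gaussian coordinates. Fix a configuration $(u_i^\epsilon)$. Split the indices into $\ell$ blocks of length $\ell$, and consider only the $N$ words $\epsilon$ that are constant on each block.

The corresponding numbers $X_\epsilon$ form a centred Gaussian vector. Its covariance is a tensor product of $\ell$ matrices $\begin{pmatrix}1&r_b\\r_b&1\end{pmatrix}$ with $|r_b|\le r^\ell$. For large $\ell$, its eigenvalues lie in $[\kappa^{-1},\kappa]$, where $\kappa=1.1$. Its density is then at most $\kappa^N$ times that of $N$ independent centred Gaussians of variance $\kappa$. Hence
$$\mathbb P(\text{all }X_\epsilon\le1)=\mathbb P(\text{all }X_\epsilon\ge-1)\le(1.1\cdot0.85)^N<0.94^N.$$

Put $\eta=(4nm^{n/2})^{-1}$. For the maximum distance between corresponding vectors, the set of configurations has an $\eta$-net of size at most $(1+2/\eta)^{2mn}=e^{O(\ell^4)}$. Also $\mathbb P(\|T\|>2m^{n/2})\le\frac14$.

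So for large $\ell$ there is a $T$ with $\|T\|\le2m^{n/2}$ that gives a value above $1$ and a value below $-1$ at every point of the net. Moving a configuration by $\eta$ changes these values by at most $n\eta\|T\|\le\frac12$. ∎

**Lemma 3.3.**

1. *There is $K_0$ such that, for each $d\ge2$, $E$ contains $d$ pairwise orthogonal $K_0^{\lceil\log_2d\rceil}$-full positive contractions.*
2. *For each $k\ge1$ there are a positive contraction $t\in E$ and full $c_0,\dots,c_k\in E_+$ with $tc_i=\frac ikc_i$.*
3. *If $\varphi_1,\dots,\varphi_d$ are towers for $C$ and $\sum\varphi_j(1)$ is full in $E$, then $C$ has a full tower. Moreover, $M_2$ has a full tower.*

*Proof.* Since $E$ has no characters, there are order zero maps $\psi_1,\dots,\psi_q:M_2\to E$ with $\sum\psi_j(1)$ full [RR, Corollary 5.4]. Choose a separable unital $B\subset E$ that contains their ranges and in which this sum is full. There is $\delta>0$ such that, in every nonzero quotient of $B$, some $\psi_j(1)$ has norm at least $\delta$.

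Put $b_0=1$ and $b_j=\psi_j(e_{11}-e_{22})$. Each nonzero quotient of $B$ has states $\rho^0,\rho^1$ with $\rho^0(b_j)\ge\delta$ and $\rho^1(b_j)\le-\delta$ for some $j$. The two vectors $(\rho^\epsilon(b_i))_i\in\{1\}\times[-1,1]^q$ are at distance at least $2\delta$. By compactness, their normalisations have inner product at most $r$ in absolute value, for some $r<1$ independent of the quotient.

Take $T$ from Lemma 3.2 with $m=q+1$, and form the self-adjoint element
$$x=\sum T_{j_1\dots j_n}\,b_{j_1}\otimes\dots\otimes b_{j_n}\in B^{\otimes_{\max}n}.$$
Let $\pi$ be an irreducible representation of this algebra, with restrictions $\pi_i$ to the tensor factors. The $\pi_i(B)''$ are commuting factors, so multiplication is injective on the algebraic tensor product of the $\pi_i(B)$. By minimality of the spatial norm, every product of states of the $\pi_i(B)$ extends to a state on the image of $\pi$. Thus $\pi(x_+)\ne0\ne\pi(x_-)$.

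So $x_+$ and $x_-$ are full and orthogonal. Map them to $E$. Products of commuting copies, together with (2.1), give (1).

For (2), take orthogonal full $z_0,\dots,z_k$ and $\eta>0$ such that each $c_i=(z_i-\eta)_+$ is full. Put $t=\sum_i\frac ik\min(1,z_i/\eta)$.

For (3), take orthogonal full positive contractions $z_j$ in a copy that commutes with all the ranges. Then $\sum z_j\varphi_j$ is a tower, and it is full by (2.1). This applies in particular to the $\psi_j$. ∎

### Towers with small defect

**Lemma 3.4.** *There is $K$ with the following property. Given a self-adjoint $h\in E$, a separable $S\subset F$, $\delta>0$ and $n\ge1$, there are $\eta\in(0,\delta]$ and $s\in E$ commuting with $h$ and $S$, such that $0\le s\le\delta$ and*
$$n\,[(\eta-|h-s|)_+]\le K[1].$$

*Proof.* By Lemma 3.3(2), there are $K$, a positive contraction $a$, and $K$-full $p^0,p^1\ge0$ with $ap^0=0$ and $ap^1=p^1$. Take $n$ mutually commuting copies $(a_k,p_k^0,p_k^1)$ that commute with $h$ and $S$. Put
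$$w_k=\delta4^{-k},\quad s=\sum_{k=1}^n w_ka_k,\quad u=h-s,\quad \eta=w_n/3,\quad J_k=(w_k/3,\,4w_k/3).$$
Choose continuous $f_k\ge0$ that is nonzero exactly on $J_k$.

The element $u_k=u+w_ka_k$ commutes with the $k$-th copy. On the joint spectrum of $h,a_1,\dots,a_n$, the condition $|u|<\eta$ implies $u_k\in J_k$ or $w_k-u_k\in J_k$. Moreover,
$$f_k(u_k)p_k^0=f_k(u)p_k^0,\qquad f_k(w_k-u_k)p_k^1=f_k(-u)p_k^1.$$
By (2.1),
$$[(\eta-|u|)_+]\le[f_k(u_k)]+[f_k(w_k-u_k)]\le K[f_k(u)]+K[f_k(-u)].$$
The $2n$ intervals $\pm J_k$ are disjoint, so summing over $k$ proves the lemma. ∎

**Lemma 3.5.** *If $C$ has a full tower, there is $L$ such that for every $m$ there are a tower $\Phi$ for $C$ and an $L$-full $c\in E_+$ with*
$$\Phi(1)c=c,\qquad m^2[1-\Phi(1)]\le Lm[1].$$

*Proof.* Let $\varphi$ be a full tower and put $h=\varphi(1)$. Choose $\delta>0$ and $L_0$ such that $(h-3\delta)_+$ is $L_0$-full. Apply Lemma 3.4 to $h-\delta$, with $S=\varphi(C)$ and $n=m^2$. Put
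$$u=h-\delta-s,\quad P=\min(1,u_+/\eta),\quad Q=\min(1,u_-/\eta),\quad R=1-P-Q.$$
Then $PQ=0$ and $m^2[R]\le K[1]$. Also $P=0$ where $h\le\delta$, and $P=1$ where $h\ge3\delta$. So $P$ is $L_0$-full, and $\varphi'=P\max(h,\delta)^{-1}\varphi$ is a tower with $\varphi'(1)=P$.

Take $m$ commuting copies of these data, indexed by $k$. Put $D_0=1$ and $D_k=Q_1\cdots Q_k$. The towers $D_{k-1}\varphi'_k$ have orthogonal ranges, so their sum $\Phi$ is a tower, and
$$1-\Phi(1)=\sum_{k=1}^mD_{k-1}R_k+D_m.$$
By (2.1), $[D_m]\le[D_{k-1}]\le L_0[D_{k-1}P_k]$. Summing over $k$ gives $m[D_m]\le L_0[1]$. Take $L=K+L_0$, and let $c$ be the first copy of $(h-3\delta)_+$. ∎

### Embedding $\mathcal Z$

**Lemma 3.6.** *For each $j\geq 1$ there are $d=O(j^3)$ order zero maps $\mu_l:M_{2^j}\to E$, repetitions allowed, with $[1]\le\sum_{l=1}^d[\mu_l(1)]$.*

*Proof.* Let $\mu$ be a full tower for $M_2$ and put $h=\mu(1)$. Choose $\delta>0$, $L$ and a separable unital $B\subset E$ containing $\mu(M_2)$ such that $(h-\delta)_+$ is $L$-full in $B$. We work in maximal tensor powers of $B$.

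Fix $\tau\in(0,\delta]$, and put $P=(h-\tau)_+$ and $Q=(\tau-h)_+$. Since $P$ is $L$-full, we can write $Q=\sum_{i=1}^Ly_i^*y_i$ with $y_iy_i^*\precsim P$. Put $N=2^j$, and choose $m=O(j)$, independent of $\tau$, such that
$$NL^m\exp\!\Big(-\frac{(1+1/L)^m-1}{N}\Big)<1.\tag{3.1}$$
For $S\subset\{1,\dots,m\}$, let $X_S$ be the tensor with $P$ at the positions in $S$ and $Q$ elsewhere. These elements are pairwise orthogonal. Put $Y=X_\emptyset$ and $X=\sum_{S\ne\emptyset}X_S$.

*Claim: $N[Y]\le[X]$.* For each $S\ne\emptyset$, choose independently and uniformly a colour in $\{1,\dots,N\}$ and a function $f_S:S\to\{1,\dots,L\}$. Fix a colour $\kappa$ and a function $f:\{1,\dots,m\}\to\{1,\dots,L\}$. A given $S$ has colour $\kappa$ and $f_S=f|_S$ with probability $L^{-|S|}/N$. The probability that no $S$ does is at most the exponential in (3.1). So the choices can be made such that every pair $(\kappa,f)$ is matched by some $S$.

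Let $v_S$ be the tensor with $y_{f_S(k)}$ at $k\in S$ and $Q^{1/2}$ elsewhere. Then $v_Sv_S^*\precsim X_S$. For each $\kappa$, every term of
$$Y=\sum_f\bigotimes_ky_{f(k)}^*y_{f(k)}$$
is at most $v_S^*v_S$ for some $S$ of colour $\kappa$. So $Y\le L^m\sum v_S^*v_S$, and hence $[Y]\le\sum[X_S]$, where both sums run over the $S$ of colour $\kappa$. Summing over $\kappa$ proves the claim.

In particular $[X+Y]\le2[X]$. In the identity
$$(X+Y)^{\otimes j}=X^{\otimes j}+\sum_{i=1}^jX^{\otimes(i-1)}\otimes Y\otimes(X+Y)^{\otimes(j-i)},$$
each term therefore has class at most $[X^{\otimes j}]$, by the claim. Since $X+Y=|h-\tau|^{\otimes m}$, we get
$$\big[\,|h-\tau|^{\otimes mj}\big]\le(j+1)[X^{\otimes j}].$$

The element $P$ is the value at $1$ of the order zero map $(\mu-\tau)_+$. So each $X_S$ with $S\neq\emptyset$, and hence the orthogonal sum $X$, is the value at $1$ of an order zero map on $M_2$. Thus $X^{\otimes j}$ is the value at $1$ of an order zero map on $M_{2^j}$.

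Finally, the sum of $|h-\tau|^{\otimes mj}$ over $mj+1$ distinct values of $\tau$ is invertible, because a point of $[0,1]^{mj}$ has at most $mj$ distinct coordinates. So $d=(mj+1)(j+1)$ works. ∎

**Proof of Theorem 3.1(a).** Apply Lemma 3.5 to $M_2$ with $m=2^j$. Put $x=1-\Phi(1)$ and $b=(\Phi(e_{11})-\frac12)_+$. Since $[c]\le2[b]$, the element $b$ is $2L$-full.

Take $d=O(j^3)$ maps $\mu_l:M_{m^2}\to E$ from Lemma 3.6. Take orthogonal $z_1,\dots,z_d$ from Lemma 3.3(1), in a copy that commutes with $b$. For large $j$,
$$m^2[x]\le2L^2K_0^{\lceil\log_2d\rceil}\,m\,[bz_l]\le m^2[bz_l],$$
because $K_0^{\lceil\log_2d\rceil}$ grows polynomially in $j$.

These inequalities hold in some separable unital $B\subset E$. Copy the $\mu_l$ to commute with $B$. The resulting homomorphisms $C_0(0,1]\otimes M_{m^2}(B)\to E$ give $x\mu_l(1)\precsim bz_l\mu_l(1)\precsim bz_l$. By (2.1),
$$[x]\le\sum_l[x\mu_l(1)]\le\sum_l[bz_l]\le[b].$$
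By (RW), $Z_{2,3}$ maps unitally to $E$. Hence so does $Z_{2,3}^{\otimes\infty}$, and (DT) finishes the proof. ∎

For separable unital $B\subset E$, the inclusion now extends to $B\otimes\mathcal Z\to E$. So (R) gives:
$$\text{if } n[x]\le k[1],\ \ b\text{ is $K$-full, and } kK<n,\ \text{ then } x\precsim b.\tag{3.2}$$

### Removing the defect

For positive matrices $a,b$ over $E$, let $\Delta(a,b)$ be the infimum of $\|U(a\oplus0)U^*-b\oplus0\|$ over unitaries $U$ in all matrix algebras over $E$. This is a pseudometric, and it is standard that $\Delta(x^*x,xx^*)=0$. For commuting $a,b\in E_+$,
$$\Delta\big(a\oplus b,\ \max(a,b)\oplus\min(a,b)\big)=0.\tag{3.3}$$
Indeed, conjugate by the rotation through the angle $\theta(a-b)$, where $\theta$ is continuous, equals $\pi/2$ on $(-\infty,-\eta]$, and equals $0$ on $[\eta,\infty)$. The error is at most $2\eta$.

**Lemma 3.7.** *Let $a,r\in E$ be positive contractions. Suppose $c_0,\dots,c_{k-1}\in E_+$ satisfy $ac_i=\frac ikc_i$ and $r\precsim c_i$. Then $\Delta(a\oplus r,a)\le1/k$.*

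*Proof.* The $c_i$ are pairwise orthogonal, since the eigenvalues $i/k$ are distinct. Replacing $r$ by $(r-\eta)_+$ for arbitrarily small $\eta$, we may assume that $r=x_i^*x_i$ with $r_i:=x_ix_i^*\in\overline{c_iEc_i}$. For $0\le i\le k$, put
$$a_i=a+\sum_{j=i}^{k-1}\min\big((r_j-\tfrac jk)_+,\tfrac1k\big).$$
For $i<k$, the element $r'=\min(r_i,\frac{i+1}k)$ satisfies $a_{i+1}r'=\frac ikr'$. So $a_{i+1}$ and $r'$ commute, their maximum is $a_i$, and their minimum is $\min(r_i,\frac ik)$. By (3.3),
$$\Delta\big(a_{i+1}\oplus\min(r,\tfrac{i+1}k),\ a_i\oplus\min(r,\tfrac ik)\big)=0.$$
Chaining these equalities gives $\Delta(a\oplus r,a_0)=0$. By orthogonality, $\|a_0-a\|\le1/k$. ∎

**Proof of Theorem 3.1(b).** By Lemma 3.3(3), $C$ has a full tower. Fix $k$, and take $t,c_0,\dots,c_k$ from Lemma 3.3(2). Say the $c_i$ are $K$-full. Take $\Phi$ and $c$ from Lemma 3.5 with $m>KL^2$, and put $h=\Phi(1)$. Copy $t$ and the $c_i$ to commute with $\Phi(C)$ and $c$. Each $cc_i$ is $KL$-full, so (3.2) gives $1-h\precsim cc_i$.

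Let $a$ be either $t$ or $1-t$. In the second case, reverse the order of the $c_i$. Put $b=ah$ and $e=\min(1,k(1-h))$. Both $a$ and $b$ multiply $cc_i$ by $i/k$, and $ae,be\precsim1-h$. Lemma 3.7 gives
$$\Delta(a,\,a\oplus be)\le1/k,\qquad\Delta(b,\,b\oplus ae)\le1/k.$$
At points of the joint spectrum where $e=1$, the pairs $(a,be)$ and $(b,ae)$ agree up to order. At all other points, $|a-b|<1/k$. So (3.3) gives $\Delta(a\oplus be,b\oplus ae)\le1/k$, and therefore $\Delta(a,b)\le3/k$.

Choose a unitary matrix $U$ over $E$ with $\|U(b\oplus0)U^*-a\oplus0\|<4/k$, and let $v=U_{11}$. Compressing to the first corner and to its complement gives
$$\|vbv^*-a\|<4/k,\qquad\|b^{1/2}(1-v^*v)b^{1/2}\|<4/k.$$
The map $\Psi=a\Phi$ is a tower with $\Psi(1)=b$, and $\Psi(x)=b^{1/2}\Psi^{1/2}(x)=\Psi^{1/2}(x)b^{1/2}$. Hence $\theta_a=v\Psi(\cdot)v^*$ is equivariant and c.p.c., and
$$\|\theta_a(1)-a\|<\tfrac4k,\qquad\|\theta_a(x)\theta_a(y)-\theta_a(1)\theta_a(xy)\|\le\tfrac8k\|x\|\|y\|.$$
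Thus $\|\theta_t(1)+\theta_{1-t}(1)-1\|<8/k$. Letting $k\to\infty$, the diagonal argument gives two towers with unital sum. ∎

For a countable residually finite group, apply this to $C=C(G/H)$ for each subgroup $H$ of finite index. This proves the assertion made after Theorem A.

## 4. Proof of Theorem A

From now on $G$ is compact. The next lemma is essentially contained in [GL].

**Lemma 4.1.** *If $D$ is strongly self-absorbing, $A$ is $D$-stable and $\dim_{\rm Rok}(\alpha)<d$, then there are $d$ order zero maps $D\to E$ with unital sum.*

*Proof.* Write $A=A_0\otimes D^{\otimes\infty}$, and let $(e_n)$ be an approximate unit of $A_0$. Put $\mu_n(z)=e_n\otimes z^{(n)}$, where $z^{(n)}$ is $z$ in the $n$-th factor.

Let $\varphi_1,\dots,\varphi_d$ be towers for $C(G)$ with unital sum. They define equivariant order zero $A$-bimodule maps $\Theta_j:C(G,A)\to A_\infty$ by $f\otimes a\mapsto\varphi_j(f)a$. The function $g\mapsto\alpha_g(\mu_n(z))$ is fixed by the diagonal action. Applying $\Theta_j$ to it gives order zero maps $\psi_{j,n}:D\to(A_\infty)^G$. For $a\in A$,
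$$\|[\psi_{j,n}(z),a]\|\le\sup_g\|[\mu_n(z),\alpha_g(a)]\|,$$
$$\Big\|\sum_j\psi_{j,n}(1)a-a\Big\|\le d\,\sup_g\|\mu_n(1)\alpha_g(a)-\alpha_g(a)\|.$$
Both bounds tend to $0$, because orbits are compact. Elements of $(A_\infty)^G$ lift to sequences in $A^G$ by averaging, so the diagonal argument finishes the proof. ∎

**Lemma 4.2.** *If $G$ is finite and $A$ is $\mathcal Z$-stable, then $E$ has no characters.*

*Proof.* Suppose $\chi$ is a character of $E$. Let $\mathbb E:F\to E$ be the average over $G$, and put $\omega=\chi\circ\mathbb E$. We construct $x,y\in F_+$ with $\omega(x)>0$, $\omega(y)>0$, and $x\alpha_g(y)=0$ for all $g$. Then $\mathbb E(x)\mathbb E(y)=0$, contradicting the multiplicativity of $\chi$.

Start with $x=y=1$, and treat the elements $g\in G$ one at a time. Choose a unital copy of $\mathcal Z$ in $F$ that commutes with the orbits of the current $x$ and $y$. On this copy,
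$$\rho(a)=\omega(xa),\qquad\rho'(b)=\omega(y\,\alpha_{g^{-1}}(b))$$
are nonzero positive functionals.

Since $\mathcal Z$ has no characters, some self-adjoint $v\in\mathcal Z$ has at least two points in the support of its $\rho$-spectral measure. One of them differs from a chosen point in the support of its $\rho'$-spectral measure. So there are orthogonal positive functions $a,b$ of $v$ with $\rho(a)>0$ and $\rho'(b)>0$.

Replace $x$ by $xa$ and $y$ by $y\,\alpha_{g^{-1}}(b)$. Now $x\alpha_g(y)=0$. The earlier orthogonality relations persist, because the new elements are dominated by multiples of the old ones. ∎

**Proof of Theorem A.** An order zero map $\mathcal Z\to\mathbb C$ is zero. So under either hypothesis of (1), Lemma 4.1 or Lemma 4.2 shows that $E$ has no characters. Theorem 3.1(a) and (M) give (1). If $\dim_{\rm Rok}(\alpha)<\infty$, then Theorem 3.1(b) with $C=C(G)$ gives $\dim_{\rm Rok}(\alpha)\le1$. ∎

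## 5. Proof of Theorem B

Let $\varphi_1,\dots,\varphi_d$ be towers for $C(G)$ with unital sum. Let $(V,\pi)$ be a finite-dimensional unitary representation with orthonormal basis $(e_k)$. Inner products are linear in the second variable. For $l=(j,k)$, put
$$y_l(\xi)=\varphi_j^{1/2}\big(g\mapsto\langle\pi(g)e_k,\xi\rangle\big).$$
These are $d\dim V$ equivariant linear maps $V\to F$, and
$$\sum_ly_l(\xi)^*y_l(\zeta)=\langle\xi,\zeta\rangle1.\tag{5.1}$$

### Part (1)

For finite-dimensional representations $V,W$, define the $G$-algebra
$$Z_{V,W}=\{f\in C([0,1],\mathrm{End}(W\otimes V)):f(0)\in1\otimes\mathrm{End}V,\ f(1)\in\mathrm{End}W\otimes1\}.$$

**Lemma 5.1.** *Suppose $A$ is $\mathcal Z$-stable and $\dim_{\rm Rok}(\alpha)<\infty$. If $V$ has an invariant unit vector and $W=V\oplus\mathbb C$, then $Z_{V,W}$ maps unitally and equivariantly to $F$.*

*Proof.* Let $e_0,\dots,e_{n-1}$ be an orthonormal basis of $V$ with $e_0$ invariant. Let $e_n$ be a unit vector in the added summand.

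*Step 1: a tower with small defect.* Multiplying commuting copies of full towers for $C(G)$ and $M_n$ gives a full tower for $C(G,M_n)$. This algebra contains $\mathrm{End}V$ unitally and equivariantly, through $a\mapsto(g\mapsto\pi(g)^*a\pi(g))$. So Lemma 3.5 applies to $\mathrm{End}V$. Take $\Phi$ and $c$ from it, with $m>dnL^2$.

Put $\Psi=(\Phi-\frac12)_+$ and $b=\Psi(e_{00})\in E$. Copy the $y_l$ to commute with the range of $\Phi$. The elements $w_l=\sum_{i<n}y_l(e_i)\Psi^{1/2}(e_{0i})$ are invariant. They satisfy $\sum_l w_l^*w_l=\Psi(1)$ by (5.1), and each $w_lw_l^*$ is dominated by a multiple of $b$. Since $c\precsim\Psi(1)$, the element $b$ is $dnL$-full. By (3.2), $1-\Phi(1)\precsim b$.

Put $\varphi=\min(1,2\Phi)$. Then $1-\varphi(1)=2\big((1-\Phi(1))-\frac12\big)_+$, and $\varphi(e_{00})b=b$. So there is $s\in E$ with
$$s^*s=1-\varphi(1),\qquad\varphi(e_{00})s=s.$$

*Step 2: the construction of [RW], made equivariant.* Put $r=|s|$, $x_i=\varphi(e_{i0})s$ for $i<n$, and $x_n=r$. The assignment $e_i\mapsto x_i$ is an equivariant linear map $W\to F$, and
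$$x_i^*x_j=\delta_{ij}r^2\quad(i,j\le n),\qquad\varphi(a)x_k=\sum_{i<n}a_{ik}x_i\quad(k<n).$$

Represent $F$ faithfully and unitally on $H$. On the spectral subspace of $r^2$ for $(0,1)$, the supporting representation of $\varphi$ is unital. So this subspace has the form $V\otimes H'$, with $r^2=1\otimes\Lambda$ and $\varphi(a)=a\otimes(1-\Lambda)$. Let $H_1=\ker(1-r)$. The polar parts of the $x_i$ give a decomposition
$$H=H_0\oplus(W\otimes V\otimes H')\oplus(W\otimes H_1),$$
where $\varphi$ restricts to a unital representation on $H_0$.

Let $S$ be the symmetry of $W\otimes V$ that flips $V\otimes V$ and fixes $e_n\otimes V$. Define $Y$ like $Z_{V,W}$, but with $f(0)\in S(1\otimes\mathrm{End}V)S$. A path of invariant unitaries from $S$ to $1$ gives an equivariant isomorphism $Y\cong Z_{V,W}$.

Represent $f\in Y$ on the three summands of $H$ through $f(0)$, $f(\Lambda)$ and $f(1)$ respectively. Write $\lambda$ for the coordinate on $[0,1]$. Checking on each summand shows that
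$$\begin{aligned}
(1-\lambda)S(1\otimes a)S&\mapsto\varphi(a)-\textstyle\sum_{i,j<n}a_{ij}x_ix_j^*,\\
\lambda\,e_{ij}\otimes1&\mapsto x_ix_j^*,\\
\lambda^{k+1}(1-\lambda)\,e_{ij}\otimes a&\mapsto x_ir^{2k}\varphi(a)x_j^*\qquad(k\ge0).
\end{aligned}$$
The functions on the left span a dense subspace of $Y$. So this unital representation takes values in $F$, and the formulas show that it is equivariant. ∎

Now let $G$ be finite. The Bernoulli shift $\beta$ on $\mathcal Z^{\otimes G}$ is strongly self-absorbing: if unitaries $u_n$ witness strong self-absorption of $\mathcal Z$, use the invariant unitaries $u_n^{\otimes G}$. It is strongly outer, so it has finite Rokhlin dimension by [GHV]. This proves the "if" direction.

For the converse, let $V_q=(\mathbb C^q)^{\otimes G}$ for $q=2,3$. The values of its character are powers of $q$, so $\prod_{i=1}^{|G|}(V_q-q^i)=0$ in the representation ring $R(G)$. Hence $V_q$ divides a power of $q$. So there are $X,X'\in R(G)$ with $XV_3-X'V_2=1$.

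Add $N\rho V_2$ to $X$ and $N\rho V_3$ to $X'$, where $\rho$ is the regular representation and $N$ is large. Then $X$ and $X'$ are actual representations with nonzero invariant vectors. Apply Lemma 5.1 to $V=X'\otimes V_2$, for which $W\cong X\otimes V_3$. Restriction to the diagonal of $[0,1]^G$ gives unital equivariant homomorphisms
$$Z_{2,3}^{\otimes G}\to Z_{V_2,V_3}\to Z_{V,W}\to F.$$
By (DT) and commuting copies, we obtain $\mathcal Z^{\otimes G}\subset(Z_{2,3}^{\otimes G})^{\otimes\infty}\to F$. By (M), $\alpha$ absorbs $\beta$. ∎

### Part (2)

Let $\mathcal H=L^2(G)\otimes\ell^2$. Let $O\cong\mathcal O_\infty$ be the universal unital algebra generated by a linear map $s$ on $\mathcal H$ with $s(\xi)^*s(\zeta)=\langle\xi,\zeta\rangle1$, equipped with its quasi-free action. The action $\alpha$ is isometrically shift-absorbing if and only if $O$ maps unitally and equivariantly to $F$ [GS, §3].

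Suppose $A$ is $\mathcal O_\infty$-stable and $\dim_{\rm Rok}(\alpha)<d$. Then $A$ is $\mathcal Z$-stable, so Section 3 applies. Lemma 4.1 gives order zero maps $\psi_1,\dots,\psi_d:\mathcal O_\infty\to E$ with unital sum. Since $n[\psi_j(1)]\le[\psi_j(1)]$, we have $n[1]\le d[1]$ for all $n$. By (3.2), $1$ is Cuntz below every full positive element.

By Lemma 3.3, $E$ therefore contains two isometries with orthogonal ranges, and hence an infinite family $(t_{il})$ of them. Write $\mathcal H=\bigoplus_iV_i$ with each $V_i$ finite-dimensional. On $V_i$, put $s(\xi)=\sum_lt_{il}y_l(\xi)$. By (5.1), this defines the required map $O\to F$.

Conversely, suppose $O$ maps unitally and equivariantly to $F$. The invariant vectors of $\mathcal H$ give a unital copy of $\mathcal O_\infty$ in $E$. So $\alpha$ absorbs $\mathrm{id}_{\mathcal O_\infty}$, and $E$ has no characters. The elements $s(\xi)s(\zeta)^*$ define an equivariant homomorphism $\kappa:\mathcal K(L^2(G))\to F$.

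Let $\xi_0$ be the constant function $1$. Convex combinations of invariant finite-rank projections give an invariant approximate unit $(e_n)$ of $\mathcal K(L^2(G))$ that fixes $\xi_0$ and is quasicentral for $C(G)$. The maps $f\mapsto\kappa(e_n^{1/2}fe_n^{1/2})$ are equivariant and asymptotically of order zero. Their values at $1$ act as a left unit on the invariant isometry $s(\xi_0)$.

The diagonal argument gives a tower $\varphi$ for $C(G)$ and an isometry $v\in E$ with $\varphi(1)v=v$. This tower is full, so $\dim_{\rm Rok}(\alpha)\le1$ by Theorem 3.1(b).

For the last assertion we use [GS, §6]: isometrically shift-absorbing actions of a compact group on unital Kirchberg algebras are conjugate if there is a unit-preserving $KK^G$-equivalence between them. This applies to the first-factor embedding $O^{\otimes\infty}\to O^{\otimes\infty}\otimes(\mathcal O_\infty,\delta)$. So $(\mathcal O_\infty,\delta)$ embeds unitally and equivariantly in $O^{\otimes\infty}$, which maps to $F$. Apply (M). ∎

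## 6. Proof of Theorem C

The implication (1)⇒(2) is clear.

### (3)⇒(1)

Theorems A and B cover $\mathcal Z$ and $\mathcal O_\infty$. So let $G$ be a finite $p$-group, let $A$ be $M_{p^\infty}$-stable, and suppose $\dim_{\rm Rok}(\alpha)<\infty$. By commuting copies and (M), it suffices to embed $M_p$ unitally in $E$.

Choose a separable unital invariant $B\subset F$ that contains Rokhlin towers with unital sum, a unital copy of $M_{p^\infty}$, and a pointwise fixed unital copy of $\mathcal Z$. Put $C=B^{\otimes_{\max}\infty}$. Then $C$ is $M_{p^\infty}$-stable, $C^G$ is $\mathcal Z$-stable, and $C^G$ maps unitally to $E$.

*Step 1: $K_0(C\rtimes G)$ is $p$-divisible.* We follow the idea of [I, Lemma 4.4]. Suppose $\mathbb Z/p$ acts on an algebra $N$, and that $N'=N\otimes\mathcal O_{p+1}$ has zero K-theory. By the Pimsner–Voiculescu sequence, so does $N'\rtimes\mathbb Z$. This algebra is the mapping torus of the dual automorphism $\theta$ of $N'\rtimes\mathbb Z/p$. So $1-\theta_*$ is bijective.

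Since $(1-\theta_*)^p\in p\,\mathbb Z[\theta_*]$, multiplication by $p$ is bijective on $K_*((N\rtimes\mathbb Z/p)\otimes\mathcal O_{p+1})$. By the Künneth theorem this group is killed by $p^2$, so it is zero.

Apply this along a composition series of $G$, using Packer–Raeburn stabilisation to untwist the iterated crossed products. We get $K_*((C\rtimes G)\otimes\mathcal O_{p+1})=0$, and the Künneth theorem gives the claim.

*Step 2: dividing the unit.* By (5.1), each module $V\otimes C$ is an equivariant summand of some $C^k$ with the coordinatewise action. Hence $K_0(C^G)\cong K_0^G(C)\cong K_0(C\rtimes G)$. So there are projections $P,Q$ over $C^G$ with $p([P]-[Q])=[1]$ in $K_0(C^G)$. After adding copies of the unit to both, we have $P^{\oplus p}\sim Q^{\oplus p}\oplus1$.

We now compute Cuntz classes in $C^G$. Choose a nonzero positive $z$ in a unital copy of $\mathcal Z$ with $(p+1)[z]\le[1]$. Choose $m$ with $[Q]+[z]\le m[z]$. Then
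$$pm[P]=pm[Q]+m[1]\ge(pm+1)([Q]+[z]).$$
By (R), $Q\oplus z\precsim P$. So $P$ has a subprojection equivalent to $Q$ whose complement $e$ Cuntz dominates a nonzero $(z-\eta)_+$. In particular, $e$ is full.

The full projections $e^{\oplus p}$ and $1$ have the same $K_0$-class. Unital $\mathcal Z$-stable algebras have cancellation for full projections [J], so $e^{\oplus p}\sim1$. Thus $M_p$ embeds unitally in $C^G$.

### (2)⇒(3)

Suppose (3) fails. Then there is a prime $p$ such that $D$ absorbs $M_{p^\infty}$ and $G$ is not a finite $p$-group. So $G$ has an element $g$ of prime order $q\ne p$. Let
$$\chi:R(G)\to R(\langle g\rangle)=\mathbb Z[T]/(T^q-1)\to\overline{\mathbb F}_p$$
be restriction followed by evaluation at a primitive $q$-th root of unity.

Choose a representation $W_0$ on which $g$ acts nontrivially. Then
$$\sum_k\chi(\Lambda^kW_0)X^k=\prod_i(1+\zeta_iX)$$
with some $\zeta_i\ne1$, so this polynomial differs from $(1+X)^{\dim W_0}$. Thus, for some $W=\Lambda^kW_0$ of dimension $w$, the element $x=[W]-w$ has $\chi(x)\ne0$. Consequently $x^n\notin pR(G)$ for all $n$.

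The unit map $\mathbb C\to O$ is a $KK^G$-equivalence [P, Theorem 4.4 and Remark 4.10]. So $K_0^G(O^{\otimes n})=R(G)$, and tensor products of projections correspond to products in $R(G)$.

Embed $W$ in $\mathcal H$, and put $P_W=\sum s(\xi_i)s(\xi_i)^*$ for an orthonormal basis $(\xi_i)$ of $W$. Choose invariant isometries $t_0,\dots,t_w\in O$ with orthogonal ranges. The invariant projection
$$e=1-\sum_{i=0}^wt_it_i^*+t_0P_Wt_0^*$$
has class $x$. Put $A=(O\otimes eOe)^{\otimes\infty}$, with the product action.

The tail copies of $O$ make this action isometrically shift-absorbing, so it has finite Rokhlin dimension by Theorem B. The algebra $A$ is a unital Kirchberg algebra in the UCT class. Its K-theory vanishes, because $e$ has nonequivariant class $0$. By the Kirchberg–Phillips theorem $A\cong\mathcal O_2$, which is $D$-stable.

Suppose the class of $1_A$ were divisible by $p$ in $K_0^G(A)\cong K_0(A\rtimes G)$. Then it would be divisible by $p$ at some finite stage $(O\otimes eOe)^{\otimes n}$. Including that stage in $O^{\otimes2n}$ would give $x^n\in pR(G)$, a contradiction. So $A\rtimes G$ is not $M_{p^\infty}$-stable, and hence not $D$-stable. ∎

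## References

[BBSTWW] J. Bosa, N. Brown, Y. Sato, A. Tikuisis, S. White, W. Winter, *Covering dimension of C\*-algebras and 2-coloured classification*, Mem. Amer. Math. Soc. 257 (2019).

[BG] C. Bruce, S. Geffen, *C\*-selflessness and $\mathcal Z$-stability for Thompson's group $F$*, arXiv:2610.28473.

[DT] M. Dadarlat, A. Toms, *$\mathcal Z$-stability and infinite tensor powers of C\*-algebras*, Adv. Math. 220 (2009).

[G1] E. Gardella, *Regularity properties and Rokhlin dimension for compact group actions*, arXiv:1407.5485.

[G2] E. Gardella, *Equivariant $\mathcal Z$-stability for amenable actions*, arXiv:2611.00995.

[GHV] E. Gardella, I. Hirshberg, A. Vaccaro, *Strongly outer actions of amenable groups on $\mathcal Z$-stable nuclear C\*-algebras*, J. Math. Pures Appl. 162 (2022).

[GL] E. Gardella, M. Lupini, *Applications of model theory to C\*-dynamics*, J. Funct. Anal. 275 (2018).

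[GS] J. Gabe, G. Szabó, *The dynamical Kirchberg–Phillips theorem*, Acta Math. 232 (2024).

[HP1] I. Hirshberg, N. C. Phillips, *Rokhlin dimension: obstructions and permanence properties*, Doc. Math. 20 (2015).

[HP2] I. Hirshberg, N. C. Phillips, *Values of Rokhlin dimension for actions of compact groups*, arXiv:2306.14474.

[I] M. Izumi, *Finite group actions on C\*-algebras with the Rohlin property, I*, Duke Math. J. 122 (2004).

[J] X. Jiang, *Nonstable K-theory for $\mathcal Z$-stable C\*-algebras*, arXiv:math/9707228.

[KR] E. Kirchberg, M. Rørdam, *When central sequence C\*-algebras have characters*, Internat. J. Math. 26 (2015).

[O] OpenAI, preprint on the Kirchberg–Rørdam character criterion, 2026; cited here from [BG].

[P] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997).

[R] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

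[RR] L. Robert, M. Rørdam, *Divisibility properties for C\*-algebras*, Proc. London Math. Soc. 106 (2013).

[RT] L. Robert, A. Tikuisis, *Nuclear dimension and $\mathcal Z$-stability of non-simple C\*-algebras*, Trans. Amer. Math. Soc. 369 (2017).

[RW] M. Rørdam, W. Winter, *The Jiang–Su algebra revisited*, J. Reine Angew. Math. 642 (2010).

[S1] G. Szabó, *Strongly self-absorbing C\*-dynamical systems*, Trans. Amer. Math. Soc. 370 (2018).

[S2] G. Szabó, *Rokhlin dimension: absorption of model actions*, Anal. PDE 12 (2019).

[W] W. Winter, *Nuclear dimension and $\mathcal Z$-stability of pure C\*-algebras*, Invent. Math. 187 (2012).

[WZ] W. Winter, J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009).
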